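\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\cov}{\operatorname{cov}}
\newcommand{\cocov}{\operatorname{cocov}}
\newcommand{\pdim}{\operatorname{pdim}}
\newcommand{\idim}{\operatorname{idim}}

\begin{document}

\title{Distributive lattices, tensor products and Auslander regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Iyama and Marczinzik proved that a finite lattice is distributive precisely when its incidence algebra is Auslander regular. We give a short proof which needs no structure theorem for lattices or for Auslander regular algebras. In a distributive lattice each join-irreducible element gives a short exact sequence, and the Auslander condition follows by taking pointwise tensor products of these sequences. The same products are the minimal resolutions of the indecomposable projective and injective modules. Conversely, we derive the distributive law directly from the $2$-Gorenstein condition.
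\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
By work of Bass \cite{Ba}, a commutative Gorenstein ring can be recognised from the terms of its minimal injective coresolution. Auslander's non-commutative version of this property asks that the term in degree $i$ have flat dimension at most $i$, see \cite{FGR}. Noetherian rings of finite global dimension with this property are called \emph{Auslander regular}. The finite dimensional theory is surveyed in \cite{KM}.

Iyama and Marczinzik \cite[Theorems 3.2 and 5.4]{IM} determined which incidence algebras of lattices are Auslander regular. The purpose of this article is a simpler proof of their result. We write $\cov(x)$ for the set of elements covering $x$, and $I(x)$ for the indecomposable injective module at $x$.

\begin{theorem*}[=Theorems \ref{regular}, \ref{minimal}, \ref{converse}]
For a finite lattice $L$ with incidence algebra $A$ over any field, the following are equivalent.
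\begin{enumerate}
\item[\rm(1)] $L$ is distributive.
\item[\rm(2)] $A$ is diagonal Auslander regular.
\item[\rm(3)] $A$ is Auslander regular.
\item[\rm(4)] $A$ is $2$-Gorenstein.
\end{enumerate}
When they hold, $\pdim I(x)=|\cov(x)|$ for all $x\in L$, and $I(x)$ can occur in the minimal injective coresolution of $A$ only in degree $|\cov(x)|$.
\end{theorem*}

The implications (2)$\Rightarrow$(3)$\Rightarrow$(4) hold by definition. For (1)$\Rightarrow$(3), we observe that the pointwise tensor product of representations of a lattice preserves both projectives and injectives. If $L$ is distributive, each indecomposable projective is a tensor product of modules $P(p)$ lying in exact sequences
\[0\to P(p)\to E\to I_p\to0,\]
where the tensor unit $E$ is projective-injective and $I_p$ is injective. Multiplying these sequences gives an injective coresolution whose $r$-th term is a sum of products of $r$ modules $I_p$. Each factor has projective dimension at most one, so this term has projective dimension at most $r$. A second look at the same complexes gives (2) and the minimal resolutions.

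The proof in \cite{IM} first constructs resolutions of all antichain modules. It then uses Birkhoff's representation theorem and the uniqueness of irredundant join decompositions to identify their terms and compute their homological dimensions. Its converse rests on the forbidden sublattice theorem and treats the diamond and the pentagon separately. Kl\'asz, Kleinau, Marczinzik and Marquardt \cite[Section 3.2]{KKMM} recently gave a shorter proof of (3)$\Rightarrow$(1). It uses the Auslander--Reiten bijection of an Auslander--Gorenstein algebra \cite[Proposition 5.4]{AR} and the characterisation of distributivity by join-prime elements. They also announce a generalisation of (1)$\Rightarrow$(3), which we have not seen. Our proof uses none of these results, and our converse needs only the weaker hypothesis (4).

Several ingredients are known. Our resolutions are necessarily those of \cite{IM}, where exactness is checked by recognising a Koszul complex at each vertex; they are analogues of Taylor's resolution \cite{T}. Our converse begins, as in \cite{IM}, with the socle of the first cosyzygy of a projective module. The displayed sequence and the corresponding partition of $L$ into two intervals appear in \cite[Section 3.2]{KKMM}, and such partitions go back to Whitman \cite{Wh}. For pointwise tensor products see \cite{H}, and for the Auslander condition on tensor products of path algebras see \cite[Section 4.1]{AHK}. What is new here, as far as we know, is to factor the modules themselves as tensor products over the incidence algebra. This yields the Auslander condition before any term of a resolution has been identified.

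\section{Preliminaries}
Throughout, $K$ is a field and $L$ is a finite lattice with least element $m$ and greatest element $M$. Its incidence algebra over $K$ is denoted by $A$. Modules are finite dimensional right modules.

\subsection{Preliminaries on incidence algebras}
We use only basic facts on modules and minimal resolutions, as found in \cite{ARS}. An $A$-module $X$ is the same as a functor $z\mapsto X_z$ from $L$ to finite dimensional vector spaces, and exactness is tested at each $z\in L$. The quiver of $A$ is acyclic, so $A$ has finite global dimension.

For an interval, upper set or lower set $U\subseteq L$, let $K_U$ be the module which is $K$ on $U$ and zero on the complement $U^c$, with identity maps inside $U$. The indecomposable projective, indecomposable injective and simple modules are
\[P(x)=K_{[x,M]},\qquad I(x)=K_{[m,x]},\qquad S_x=K_{\{x\}}\qquad(x\in L),\]
and $A=\bigoplus_{x\in L}P(x)$. The module $E:=K_L=P(m)=I(M)$ is indecomposable, projective and injective. Each upper set $U$ gives an exact sequence
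\begin{equation}\label{upset}
0\to K_U\to E\to K_{U^c}\to0.
\end{equation}

\begin{definition}
Let $0\to A\to I^0\to I^1\to\cdots$ be the minimal injective coresolution. One calls $A$ \emph{$n$-Gorenstein} if $\pdim I^i\le i$ for all $i<n$. As the global dimension is finite, $A$ is \emph{Auslander regular} if this holds for every $n$. It is \emph{diagonal Auslander regular} if moreover every indecomposable summand of $I^i$ has projective dimension exactly $i$.
\end{definition}

Any projective resolution or injective coresolution is the direct sum of the minimal one and a split exact complex. So the bounds $\pdim I^i\le i$ may be verified on any injective coresolution of $A$. It also follows that a (co)resolution is minimal if no indecomposable module occurs in two different degrees.

\subsection{Preliminaries on lattices}
We write $\cov(x)$ and $\cocov(x)$ for the sets of upper and lower covers of $x$. An element $p\ne m$ is \emph{join-irreducible} if it is not the join of two strictly smaller elements. Let $J$ be the set of these. By induction, every element of $L$ is the join of a subset of $J$; the empty join is $m$.

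\begin{lemma}\label{prime}
Let $L$ be distributive and $p\in J$. Then $p\le a\vee b$ implies $p\le a$ or $p\le b$, and $[p,M]^c=[m,\kappa(p)]$ for some $\kappa(p)\in L$.
\end{lemma}
\begin{proof}
If $p\le a\vee b$, then $p=(p\wedge a)\vee(p\wedge b)$, so $p=p\wedge a$ or $p=p\wedge b$. Thus the non-empty lower set $[p,M]^c$ is closed under joins and has a greatest element.
\end{proof}

\section{Tensor products of modules over incidence algebras of lattices}
For $A$-modules $X$ and $Y$, define the module $X\otimes Y$ by $(X\otimes Y)_z=X_z\otimes_KY_z$, with the tensor products of the structure maps. The unit for this product is $E$, which is also our convention for an empty product. Since $K_U\otimes K_V\cong K_{U\cap V}$, the definitions of join and meet give
\begin{equation}\label{product}
P(a)\otimes P(b)\cong P(a\vee b),\qquad I(a)\otimes I(b)\cong I(a\wedge b).
\end{equation}

\begin{lemma}\label{tensor}
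The tensor product of projective resolutions of $X$ and $Y$ is a projective resolution of $X\otimes Y$, and likewise for injective coresolutions. In particular,
\[\pdim(X\otimes Y)\le\pdim X+\pdim Y.\]
\end{lemma}
\begin{proof}
The terms of the total complex are projective, respectively injective, by \eqref{product}. Exactness follows at each $z\in L$ from the K\"unneth formula: for complexes of vector spaces, the homology of a tensor product is the tensor product of the homologies.
\end{proof}

\section{Incidence algebras of distributive lattices}
In this section $L$ is distributive.

\subsection{Auslander regularity}
For $p\in J$ and $T\subseteq J$ put
\[I_p:=I(\kappa(p)),\qquad I_T:=\bigotimes_{p\in T}I_p.\]
By Lemma \ref{prime}, the sequence \eqref{upset} for $U=[p,M]$ reads
\begin{equation}\label{basic}
0\to P(p)\to E\to I_p\to0.
\end{equation}
It is both an injective coresolution of $P(p)$ and a projective resolution of $I_p$.

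\begin{theorem}\label{regular}
The algebra $A$ is Auslander regular.
\end{theorem}
\begin{proof}
Let $y\in L$ and write $y=\bigvee C$ with $C\subseteq J$. Then $P(y)\cong\bigotimes_{p\in C}P(p)$ by \eqref{product}. By Lemma \ref{tensor}, the product of the complexes $(E\to I_p)$ for $p\in C$ is an injective coresolution of $P(y)$. Its term in degree $r$ is
\begin{equation}\label{term}
\bigoplus_{T\subseteq C,\ |T|=r}I_T.
\end{equation}
Since $\pdim I_p\le1$ by \eqref{basic}, Lemma \ref{tensor} gives $\pdim I_T\le|T|=r$. Now take the direct sum over all $y\in L$.
\end{proof}

\begin{example}
Let $L$ be the lattice of divisors of $12$. Then $J=\{2,3,4\}$, with $\kappa(3)=4$ and $\kappa(4)=6$. From $12=3\vee4$ we get the coresolution $(E\to I(4))\otimes(E\to I(6))$ of $P(12)$, that is,
\[0\to P(12)\to E\to I(4)\oplus I(6)\to I(2)\to0.\]
\end{example}

\subsection{Minimal resolutions and Bass numbers}
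A reader who only wants the equivalence of distributivity and Auslander regularity may pass to Section \ref{last}. Here we obtain the finer statements by restricting to antichains.

For $x\in L$ let $C_x:=\min([m,x]^c)$. This antichain lies in $J$, because the elements strictly below a given $p\in C_x$ all lie below $x$, and so does their join. For $T\subseteq J$, the module $I_T$ is indecomposable injective by \eqref{product}, and it vanishes exactly on $\bigcup_{p\in T}[p,M]$. An upper set is generated by a unique antichain. Hence for an antichain $T\subseteq J$ we have
\begin{equation}\label{label}
I_T\cong I(x)\iff T=C_x.
\end{equation}

\begin{theorem}\label{minimal}
Let $x,y\in L$.
\begin{enumerate}
\item[\rm(1)] The $r$-th term of the minimal projective resolution of $I(x)$ is
\[\bigoplus_{T\subseteq C_x,\ |T|=r}P(\textstyle\bigvee T),\]
and $\pdim I(x)=|C_x|=|\cov(x)|$.
\item[\rm(2)] Let $D_y:=\max([y,M]^c)$. The $r$-th term of the minimal injective coresolution of $P(y)$ is
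\[\bigoplus_{T\subseteq D_y,\ |T|=r}I(\textstyle\bigwedge T),\]
and $\idim P(y)=|D_y|=|\cocov(y)|$.
\item[\rm(3)] If $I(x)$ occurs in degree $r$ of the minimal injective coresolution of $A$, then $r=|\cov(x)|=\pdim I(x)$. Thus $A$ is diagonal Auslander regular.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Since $I(x)\cong I_{C_x}$, the product of the complexes $(P(p)\to E)$ for $p\in C_x$ is a projective resolution of $I(x)$. It has the stated terms by \eqref{product}. As $C_x$ is an antichain with no element below $x$, Lemma \ref{prime} gives
\begin{equation}\label{recover}
\{p\in C_x\mid p\le x\vee\textstyle\bigvee T\}=T\qquad\text{for all }T\subseteq C_x.
\end{equation}
So the elements $\bigvee T$ are distinct, the resolution is minimal, and $\pdim I(x)=|C_x|$. By \eqref{recover}, the elements $x\vee p$ for $p\in C_x$ are also distinct and pairwise incomparable. They lie strictly above $x$, and every $z>x$ lies above one of them. Hence they are the covers of $x$.

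(2) Apply (1) to the opposite lattice and take vector space duals.

(3) In the proof of Theorem \ref{regular}, choose $C$ to be an antichain by discarding its non-maximal elements. By \eqref{label}, a summand $I_T\cong I(x)$ of \eqref{term} has $T=C_x$. So $r=|C_x|$, and (1) applies.
\end{proof}

The formula of \cite{IM} for the Bass numbers can be read off as well.

\begin{corollary}
Let $C$ be the set of maximal elements of $J\cap[m,y]$. The multiplicity of $I(x)$ in degree $r$ of the minimal injective coresolution of $P(y)$ is $1$ if $C_x\subseteq C$ and $r=|\cov(x)|$, and $0$ otherwise.
\end{corollary}
\begin{proof}
We have $y=\bigvee C$. By \eqref{label} the modules $I_T$ for $T\subseteq C$ are pairwise non-isomorphic, so the coresolution with terms \eqref{term} is minimal. The multiplicities follow from \eqref{label} and $|C_x|=|\cov(x)|$.
\end{proof}

\section{Distributivity from the 2-Gorenstein condition}\label{last}
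Now $L$ is again an arbitrary finite lattice.

\begin{theorem}\label{converse}
If $A$ is $2$-Gorenstein, then $L$ is distributive.
\end{theorem}
\begin{proof}
For $a,b,c\in L$ put $y=a\wedge(b\vee c)$ and $z=(a\wedge b)\vee(a\wedge c)$. In any lattice $z\le y$. Suppose that $y\not\le z$, and choose a maximal element $x$ of $[y,M]^c$ with $x\ge z$.

The injective envelope of $P(y)$ is $E$, and $S_x$ is a submodule of $E/P(y)=K_{[y,M]^c}$ by maximality of $x$. So $I(x)$ occurs in degree $1$ of the minimal injective coresolution of $A$, and $\pdim I(x)\le1$. Therefore the kernel $K_{[m,x]^c}$ of $E\to I(x)$ is projective. It is one-dimensional at $M$, where every indecomposable projective is non-zero, so it is some $P(p)$. In other words, for all $w\in L$,
\[w\not\le x\iff p\le w.\]
Since $y\not\le x$, we get $p\le y\le a$. If $b\not\le x$, then $p\le a\wedge b\le z\le x$, which is impossible as $p\not\le x$. Hence $b\le x$, and in the same way $c\le x$. But then $y\le b\vee c\le x$, a contradiction. Thus $y=z$.
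\end{proof}

\end{document}
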